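\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\EE{\mathbb{E}}
\renewcommand{\mod}{\mathop{\rm{mod}}}

\numberwithin{equation}{section}

\newtheorem{cor}{COROLLARY}[section]
\newtheorem{lem}[cor]{LEMMA}
\theoremstyle{definition}
\newtheorem{theorem}{THEOREM}

\begin{document}
\title{\bf A short way to the sieve of irregular density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:}
We give a short proof, from the definitions, of the lower bound of Friedlander and Iwaniec for Selberg's sieve of irregular density. We then show that a first moment can replace both their regularity assumption and the contour integration used to check it. This leads to an elementary proof of their estimate for primes in a progression when there is an exceptional zero.

\section{\bf Introduction}

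Consider finitely many non-negative numbers $\cA=(a_n)$, and write
\begin{equation}\label{eq:1.1}
S(\cA,z)=\sum_{(n,P(z))=1}a_n,\qquad P(z)=\prod_{p<z}p .
\end{equation}
The data of the sieve are a number $X>0$ and a multiplicative function $g$ on the squarefree integers, with $0\le g(p)<1$. They determine error terms $r_d$ and a second multiplicative function $h$ by
\begin{equation}\label{eq:1.2}
A_d=\sum_{d|n}a_n=g(d)X+r_d,\qquad h(p)=\frac{g(p)}{1-g(p)} .
\end{equation}
For real weights $\rho_d$ on the divisors of $P(z)$, with $\rho_1=1$, Selberg's inequality [S2] reads
\begin{equation}\label{eq:1.3}
S(\cA,z)\ge\sum_na_n\Bigl(1-\sum_{p|n,\,p<z}1\Bigr)\Bigl(\sum_{d|n}\rho_d\Bigr)^2=XW+\cR .
\end{equation}
Indeed, the coefficient of $a_n$ is $1$ if $(n,P(z))=1$ and is at most $0$ otherwise. Here
\begin{equation}\label{eq:1.4}
W=\sum_{d_1}\sum_{d_2}\rho_{d_1}\rho_{d_2}\Bigl(g([d_1,d_2])-\sum_{p<z}g([p,d_1,d_2])\Bigr),
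\end{equation}
and $\cR$ is the same expression with $r_m$ in place of $g(m)$.

Friedlander and Iwaniec [FI] bound $W$ from below when $g(p)$ may be erratic up to some point $w$, but has a small sum between $w$ and $z$. They transform $W$ by a linear substitution and M\"obius inversion, quoting the outcome from (7.109) of [Opera]. The resulting sum over $p$ and $d$ is cut into three ranges, one of which is rearranged as a sum over the product $pd$. To apply their theorem they must also check an assumption on $h$, for which they continue a Dirichlet series, integrate along a contour and evaluate two sums asymptotically.

In Sections 2 and 3 we prove their theorem, with the same weights, hypotheses and constant. Independence of the primes does the work of the substitution, and no rearrangement is needed. Everything comes down to a lower bound for one mean square, which their assumption supplies in a line. In Section 4 we bound this mean square by a first moment instead. The assumption then disappears, and so does all the analysis of $h$. The last two sections deduce Corollary 6.1 of [FI] on primes in progressions, with $1/4$ in place of $1/168$. This also closes a gap, since the assumption in question fails for the parameters of that application (see Section 3). All our references to [FI] are to the arXiv version.

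The logarithmic weights and the division of the primes at $w$ are taken from [FI]. The orthogonal functions of Section 2 are a form of Selberg's pseudo-characters [S1]; for such functions in a probabilistic setting see Kowalski [K]. The first moment in Section 4 is an additive relative of Rankin's trick. The two lemmas of Section 5 are explicit versions of estimates in Chapter 24 of [Opera], which we prove for completeness. That chapter treats the exceptional case by the Fundamental Lemma and Buchstab's identity, and its result is used in [GHS]; see also [MMT]. We need neither of these tools, nor any other theorem of sieve theory.

\section{\bf The Weights as an Orthogonal Series}

Fix $z>w\ge2$ and $\Delta>1$. Let $Q$ be a squarefree number divisible by every prime $p\le w$. In Sections 2--4 the variable $d$ runs over the divisors of $Q$. Put $y_m=\log(\Delta/m)$ if $m|Q$ and $m\le\Delta$, and $y_m=0$ otherwise. Let
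\begin{equation}\label{eq:2.1}
J=\sum_{d\le\Delta}h(d),\qquad H=\sum_dh(d)y_d,\qquad K=\sum_dh(d)y_d^2 .
\end{equation}
For $\ell|Q$ we define
\begin{equation}\label{eq:2.2}
\rho_\ell=\frac{\mu(\ell)}{H}\sum_{k|\ell}h(k)\sum_{m|Q/\ell}h(m)y_{\ell m},
\end{equation}
and $W$ is henceforth the form~\eqref{eq:1.4} at these weights. The sum over $k$ equals $h(\ell)/g(\ell)$ whenever $g(\ell)\ne0$. Thus, when $Q$ is the product of all primes up to $\Delta$, these are the weights determined by (2.6) and (2.11) of [FI]. They vanish for $\ell>\Delta$. Increasing $y_{\ell m}$ to $y_{km}$ turns the double sum into $H$, so $|\rho_\ell|\le1=\rho_1$.

Define $\psi_d=\prod_{p|d}\psi_p$, where
\begin{equation*}
\psi_p(n)=h(p)-\bigl(1+h(p)\bigr){\bf 1}_{p|n}=
\begin{cases}
h(p)&{\rm if}\ p\nmid n,\\
-1&{\rm if}\ p\mid n.
\end{cases}
\end{equation*}
Multiplying out the products shows that
\begin{equation}\label{eq:2.3}
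F(n):=\sum_dy_d\psi_d(n)=H\sum_{\ell|n}\rho_\ell .
\end{equation}

Now let $n$ be a random product of distinct primes dividing $QP(z)$, each $p$ being included independently with probability $g(p)$. A squarefree $m|QP(z)$ divides $n$ with probability $g(m)$, so~\eqref{eq:1.4} says that
\begin{equation*}
H^2W=\EE F^2-\sum_{p<z}\EE\bigl({\bf 1}_{p|n}F^2\bigr).
\end{equation*}
Since $\EE\psi_p=0$ and $\EE\psi_p^2=h(p)$, the $\psi_d$ are orthogonal and $\EE\psi_d^2=h(d)$. On the event $p|n$ we have $F=\sum_{p\nmid d}(y_d-y_{pd})\psi_d$, and this last series is independent of the event. Therefore
\begin{equation}\label{eq:2.4}
H^2W=K-\sum_{p<z}g(p)\sum_{p\nmid d}h(d)(y_d-y_{pd})^2 .
\end{equation}

We always have $0\le y_d-y_{pd}\le y_d$, so the inner sum is at most $K$. If $p\le w$, then $p|Q$ and $y_d-y_{pd}\le\log p$, so it is also at most $J(\log p)^2$. Hence $H^2W\ge(1-\delta)K-GJ$, where
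\begin{equation}\label{eq:2.5}
\delta=\sum_{w<p<z}g(p),\qquad G=\sum_{p\le w}g(p)(\log p)^2 .
\end{equation}
As $JK\ge H^2$ by Cauchy's inequality, we have proved

\begin{lem}
If $\theta=1-\delta-GJ/K$ is non-negative, then $JW\ge\theta$.
\end{lem}

It remains to bound from below the ratio $K/J$, which is the mean square of $y_d$ over $d\le\Delta$ with weight $h(d)$.

\section{\bf The Theorem of Friedlander and Iwaniec}

The hypotheses made in [FI] are these.

\smallskip
{\bf Assumption 1.}
\begin{equation}\label{eq:3.1}
G\le\tfrac32(\log w)^2 .
\end{equation}

{\bf Assumption 2.}
\begin{equation}\label{eq:3.2}
(\log\Delta)^2\sum_{w<d\le\Delta}h(d)\le3\sum_{w^2<d\le\Delta}h(d)y_d^2 .
\end{equation}

Suppose that $\Delta\ge w^3$. Each $d\le w$ then has $y_d\ge\frac23\log\Delta$, whence $(\log\Delta)^2h(d)\le3h(d)y_d^2$. Adding these inequalities to~\eqref{eq:3.2} gives
\begin{equation}\label{eq:3.3}
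J(\log\Delta)^2\le3K .
\end{equation}
By~\eqref{eq:3.1} it follows that $\theta\ge\nu$, where
\begin{equation}\label{eq:3.4}
\nu=1-\sum_{w<p\le z}g(p)-\tfrac92\alpha^2,\qquad\alpha=\frac{\log w}{\log\Delta} .
\end{equation}
Lemma 2.1 now completes the proof of

\begin{theorem}[Friedlander--Iwaniec]
Suppose that $z>w\ge2$, that $\Delta\ge w^3$, and that Assumptions 1 and 2 are satisfied. Whenever $\nu$ is positive we have
\begin{equation}\label{eq:3.5}
JW\ge\nu .
\end{equation}
\end{theorem}

{\bf Remarks:} In [FI] the sum $J$ first appears with the condition $d|P(z)$, a condition which is dropped after their (2.9). Their use of Cauchy's inequality, like ours, requires $J$, $H$ and $K$ to have a common range. Both conventions are covered above, by $Q=P(z)$ and by $Q=\prod_{p\le\Delta}p$, and they coincide if $z>\Delta$.

Assumption 2 is very restrictive. In the application in [FI] one has $\Delta=w^3$. Then $y_d\le\frac13\log\Delta$ for $d>w^2$, so the right side of~\eqref{eq:3.2} is at most a third of the left. This forces $h(d)=0$ for all $w<d\le\Delta$, which is false for the density used there. The slip is in Section 4 of [FI], where the factor $(1-2\alpha)^3$ in
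\begin{equation*}
\int_{w^2}^{\Delta}\Bigl(\log\frac{\Delta}{t}\Bigr)^2\frac{dt}{t}=\tfrac13(1-2\alpha)^3(\log\Delta)^3
\end{equation*}
is given as $1-8\alpha^3$.

\section{\bf Removal of Assumption 2}

We now make the smallest permissible choice of $Q$, and put
\begin{equation}\label{eq:4.1}
Q=\prod_{p\le w}p,\qquad V=\prod_{p\le w}\bigl(1-g(p)\bigr).
\end{equation}
In place of both assumptions we ask only for the upper bound
\begin{equation}\label{eq:4.2}
\sum_{p\le w}g(p)\log p\le\kappa\log w
\end{equation}
at the single point $w$. Let $\Delta=w^s$ with $s>\kappa$.

The random number $D=(n,Q)$ takes the value $d$ with probability $Vh(d)$, and $\EE\log D$ is the left side of~\eqref{eq:4.2}. Since $y_D\ge\log\Delta-\log D$, we get
\begin{equation}\label{eq:4.3}
VJ\le1,\qquad VK=\EE y_D^2\ge(\EE y_D)^2\ge(s-\kappa)^2(\log w)^2 .
\end{equation}
Also $G\le\kappa(\log w)^2$, so $\theta\ge1-\delta-\kappa(s-\kappa)^{-2}$. If this last quantity is non-negative, Lemma 2.1 gives $W\ge\theta/J\ge\theta V$. We insert this in~\eqref{eq:1.3}. To bound $\cR$ we use $|\rho_d|\le1$ and the fact that $[d_1,d_2]=m$ has $\tau_3(m)$ solutions for squarefree $m$. The result, which is trivial when the quantity is negative, is

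\begin{theorem}
Let $z>w\ge2$ and $s>\kappa$. Under the sole condition~\eqref{eq:4.2},
\begin{equation}\label{eq:4.4}
S(\cA,z)\ge\Bigl(1-\delta-\frac{\kappa}{(s-\kappa)^2}\Bigr)XV-R,
\end{equation}
where
\begin{equation}\label{eq:4.5}
R=\sum_{m|Q,\ m\le w^{2s}}\tau_3(m)\Bigl(|r_m|+\sum_{p<z}|r_{[p,m]}|\Bigr).
\end{equation}
\end{theorem}

{\bf Remarks:} The densities of interest in [FI] have $g(p)\le2/p$. For these one may take $\kappa=2$, because $\sum_{p\le w}p^{-1}\log p<\log w$ for all $w>1$; see (3.24) of [RS]. If $s\ge5$, then~\eqref{eq:4.3} implies~\eqref{eq:3.3}. So, for such densities and the present $Q$, Theorem 1 holds for $\Delta\ge w^5$ with Assumption 2 deleted.

\section{\bf The Exceptional Character}

Let $\chi\,(\mod q)$ be real and non-principal, and put $\lambda=1*\chi\ge0$. Given $a$ with $\chi(a)=1$, we sift the same sequence as in [FI], namely $a_n=\lambda(n)$ for $n\le x$, $n\equiv a\,(\mod q)$. We take $g(p)=0$ for $p|q$, and
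\begin{equation}\label{eq:5.1}
X=2L(1,\chi)\frac xq,\qquad g(p)=\frac{\lambda(p)}{p}-\frac{\chi(p)}{p^2}\quad{\rm for}\ p\nmid q .
\end{equation}
Thus $0\le g(p)\le2/p$, and $1-g(p)=(1-1/p)(1-\chi(p)/p)$ for $p\nmid q$.

We have to estimate $r_d$ and $\delta$. A sum of $\chi$ over an interval has absolute value at most $q/2$, so by partial summation
\begin{equation}\label{eq:5.2}
\Bigl|\sum_{k\in I}\chi(k)f(k)\Bigr|\le\frac q2\sup_If
\end{equation}
for any $f\ge0$ which is monotone on the interval $I$, and tends to zero if $I$ is infinite.

Let $\chi(b)=1$ and $t>0$. If $kl\equiv b\,(\mod q)$ then $\chi(k)=\chi(l)$. We may therefore count only $l\ge k$, with weight $\frac12$ at $l=k$, and double the result. For some $|\eta_k|\le1$ this gives
\begin{equation*}
\sum_{\substack{m\le t\\m\equiv b(\mod q)}}\lambda(m)=2\sum_{k\le\sqrt t}\chi(k)\Bigl(\frac{t/k-k}{q}+\eta_k\Bigr).
\end{equation*}
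Here
\begin{equation*}
\sum_{k\le\sqrt t}\chi(k)(t/k-k)=tL(1,\chi)-\sum_{k\ge1}\chi(k)\min(k,t/k),
\end{equation*}
and two applications of~\eqref{eq:5.2} bound the last sum by $q\sqrt t$. Hence
\begin{equation}\label{eq:5.3}
\Bigl|\sum_{\substack{m\le t\\m\equiv b(\mod q)}}\lambda(m)-2L(1,\chi)\frac tq\Bigr|\le4\sqrt t .
\end{equation}

For squarefree $d$, the recurrence $\lambda(p^{j+1})=\lambda(p)\lambda(p^j)-\chi(p)\lambda(p^{j-1})$ yields $\lambda(dm)=\sum_{e|(d,m)}\mu(e)\chi(e)\lambda(d/e)\lambda(m/e)$. Consequently
\begin{equation*}
A_d=\sum_{e|d}\mu(e)\chi(e)\lambda(d/e)\sum_{\substack{m\le x/de\\dem\equiv a(\mod q)}}\lambda(m).
\end{equation*}
If $(d,q)>1$, then $A_d=g(d)=0$. If $(d,q)=1$, each term with $\lambda(d/e)\ne0$ has $\chi(de)=\chi(d/e)=1$, so~\eqref{eq:5.3} applies to its inner sum. The main terms add up to $g(d)X$, and $\sum_{e|d}\lambda(d/e)\le\tau_3(d)$. This proves

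\begin{lem}
For every squarefree $d$ we have $|r_d|\le4\tau_3(d)\sqrt{x/d}$.
\end{lem}

To treat $\delta$ we begin with
\begin{equation*}
B(t):=\sum_{n\le t}\lambda(n)-tL(1,\chi)=\sum_{k\ge1}\chi(k)\bigl(\lfloor t/k\rfloor-t/k\bigr).
\end{equation*}
We bound the terms with $k\le\sqrt{qt}$ trivially. For the others we apply~\eqref{eq:5.2} to $\lfloor t/k\rfloor$ and $t/k$ separately. This gives $|B(t)|\le2\sqrt{qt}$. Put $\varepsilon=8\sqrt{q/w}$. For $\frac34\le\sigma\le1$ and $w<v\le\infty$, integration by parts shows that
\begin{equation}\label{eq:5.4}
\Bigl|\int_w^vt^{-\sigma}dB(t)\Bigr|\le2\sqrt q\Bigl(1+\frac{\sigma}{\sigma-\frac12}\Bigr)w^{\frac12-\sigma}\le\varepsilon w^{1-\sigma}.
\end{equation}

Let $T=\sum_{n\le w}\lambda(n)/n$, so that $T\ge1$. The products $np$ with $n\le w<p\le u$ are distinct, and $\lambda(np)=\lambda(n)\lambda(p)$. By~\eqref{eq:5.4} with $\sigma=1$,
\begin{equation}\label{eq:5.5}
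T\sum_{w<p\le u}\frac{\lambda(p)}{p}\le\sum_{w<n\le wu}\frac{\lambda(n)}{n}\le L(1,\chi)\log u+\varepsilon .
\end{equation}
On the other hand, the identity
\begin{equation*}
\zeta(\sigma)L(\sigma,\chi)=\sum_{n\le w}\frac{\lambda(n)}{n^\sigma}-L(1,\chi)\frac{w^{1-\sigma}}{1-\sigma}+\int_w^\infty t^{-\sigma}dB(t)
\end{equation*}
is clear for ${\rm Re}\,\sigma>1$ and persists for ${\rm Re}\,\sigma>\frac12$, $\sigma\ne1$. Evaluate it at a zero $\beta\in[\frac34,1)$ of the $L$-function. The sum is at most $Tw^{1-\beta}$, so~\eqref{eq:5.4} gives $L(1,\chi)\le(1-\beta)(T+\varepsilon)$. Inserting this in~\eqref{eq:5.5} and dividing by $T$, we arrive at

\begin{lem}
If $L(\beta,\chi)=0$ with $\frac34\le\beta<1$, and $u>w\ge2$, then
\begin{equation}\label{eq:5.6}
\sum_{w<p\le u}\frac{\lambda(p)}{p}\le(1+\varepsilon)(1-\beta)\log u+\varepsilon,\qquad\varepsilon=8\sqrt{q/w}.
\end{equation}
\end{lem}

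\section{\bf Primes in the Progression}

Assume that $q>10^{10}$, that $\beta$ is a real zero of $L(s,\chi)$, and that
\begin{equation}\label{eq:6.1}
q^{40}\le x\le\exp\frac{1}{4(1-\beta)} .
\end{equation}
In particular $0<(1-\beta)\log q\le\frac1{160}$. We use Theorem 2 with
\begin{equation*}
w=q^{3/2},\qquad z=\lfloor\sqrt x\rfloor+1,\qquad\kappa=2,\qquad s=4 .
\end{equation*}
Then $\varepsilon=8q^{-1/4}<0.026$, and Lemma 5.2 with $u=\sqrt x$ gives
\begin{equation*}
\delta\le\tfrac18(1+\varepsilon)+\varepsilon+\sum_{p>w}p^{-2}<\tfrac16 .
\end{equation*}
Only $n=1$ and primes can survive the sieve, and each prime in the progression has weight $2$. Therefore
\begin{equation}\label{eq:6.2}
2\pi(x;q,a)\ge S(\cA,z)-1\ge\tfrac13XV-R-1 .
\end{equation}

Two classical estimates suffice to dispose of $R$. The first is (3.30) of [RS], which gives
\begin{equation*}
U:=\prod_{p\le w}\Bigl(1-\frac1p\Bigr)^{-1}<e^\gamma\Bigl(\log w+\frac1{\log w}\Bigr)<3\log q<q^{1/5}.
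\end{equation*}
The second is $L(1,\chi)\ge\frac12q^{-1/2}$. For primitive $\chi$, Dirichlet's class number formula gives this with the constant $2\log\frac{1+\sqrt5}2>0.96$. If $\chi$ has conductor $q/m$, the missing Euler factors have product at least $\varphi(m)/m\ge(2m)^{-1/2}$, and the bound follows again. Since $V\ge U^{-2}$, we obtain $XV\ge xq^{-19/10}$.

By Lemma 5.1, for every $m|Q$,
\begin{equation*}
|r_m|+\sum_{p<z}|r_{[p,m]}|\le4\tau_3(m)\sqrt{\frac xm}\Bigl(w+\sum_{p\le\sqrt x}\frac3{\sqrt p}\Bigr)\le28x^{3/4}\frac{\tau_3(m)}{\sqrt m},
\end{equation*}
where the term $w\le x^{1/4}$ accounts for $r_m$ and for the primes $p|m$. In~\eqref{eq:4.5} we have $m^{-1/2}\le w^4/m$, so
\begin{equation*}
R\le28x^{3/4}w^4\prod_{p\le w}\Bigl(1+\frac9p\Bigr)\le28x^{3/4}q^6U^9\le28x^{3/4}q^{39/5}.
\end{equation*}
It follows that
\begin{equation*}
\frac{R+1}{XV}\le29x^{-1/4}q^{97/10}\le29q^{-3/10}<\frac1{12},
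\end{equation*}
and~\eqref{eq:6.2} becomes $\pi(x;q,a)\ge\frac18XV$. Finally $w<q^2$, so $V\ge V(q)q/\varphi(q)$, where
\begin{equation}\label{eq:6.3}
V(q)=\prod_{p<q^2}\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi(p)}p\Bigr).
\end{equation}
We have established

\begin{cor}
Let $\chi$ be a real non-principal character of modulus $q>10^{10}$, and let $\beta$ be a real zero of $L(s,\chi)$. For $\chi(a)=1$ and all $x$ in the range~\eqref{eq:6.1},
\begin{equation}\label{eq:6.4}
\pi(x;q,a)\ge L(1,\chi)\frac{V(q)}{\varphi(q)}\,\frac x4 .
\end{equation}
\end{cor}

{\bf Remarks:} Corollary 6.1 of [FI] has $43$ and $168$ in place of $40$ and $4$, and its derivation takes $q$ sufficiently large. Our restriction $q>10^{10}$ can be dropped by the computation of Lu, Zaman and Zhao [LZZ, Theorem 1.1], according to which every real zero has $(1-\beta)\log q>\frac15$ when $q\le10^{10}$.

A recent preprint of OpenAI [O] excludes Landau--Siegel zeros, and Granville [G, Corollary 2] sharpens this to $(1-\beta)\log q\ge1-o(1)$. By that result the range~\eqref{eq:6.1} is empty for large $q$. We have made no use of it, and it has no bearing on Theorems 1 and 2, which concern general densities.

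\end{document}
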